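# Approximating twin-width in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the twin-width of arbitrary graphs can be approximated in subexponential time. For every $d$, we give an algorithm that takes an $n$-vertex graph and either outputs an $f(d)$-contraction sequence or correctly reports that the twin-width exceeds $d$. It runs in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$ and polynomial space.

We rely on the recent subexponential algorithms for sparse constraint satisfaction. These save a factor $\sqrt{\log n}$ in the exponent, whereas a contraction sequence takes $\Theta(n\log n)$ bits to write and the graph may have $\Theta(n^2)$ edges. We close this gap by reducing the search for a contraction sequence to subexponentially many constraint networks with $O(n(\log\log n)^2)$ Boolean variables.

As an application, every problem in monadic NP can be solved within the same time on graphs of bounded twin-width, with no contraction sequence given. This includes the counting and cardinality-optimization versions.

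## 1 Introduction

Twin-width was introduced by Bonnet, Kim, Thomassé, and Watrigant [8]. A graph has twin-width at most $d$ if its vertices can be merged, two parts at a time, so that each part is always homogeneous to all but $d$ of the other parts. Such a sequence of merges is called a $d$-sequence. Classes of bounded twin-width include proper minor-closed classes, classes of bounded rank-width, and some classes of expanders [6, 8].

Most algorithms on these classes need a $d$-sequence as part of their input. The first question left open in [8] is how to find one. It asks for an algorithm that outputs an $f(d)$-sequence, for any function $f$, whenever the twin-width is at most $d$.

### 1.1 How fast can contraction sequences be found?

Deciding whether the twin-width is at most 4 is NP-complete [3]. Efficient approximations are known when the input carries additional structure. This is the case for ordered graphs [7] and tournaments [14], and when the feedback edge number [2] or the treedepth [13] is taken as a parameter. First-order model checking has recently been freed from the need for a decomposition by Dreier, Mählmann, and Toruńczyk [11], who point out that approximating twin-width is still open. For general graphs, we are not aware of any earlier $f(d)$-approximation running in time $2^{o(n)}$, even for cubic graphs.

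Subexponential algorithms are usually built on small separators, which graphs of bounded twin-width need not have. In October 2026, however, the Exponential Time Hypothesis was refuted [10, 18] (see also [17, 19]). Sparse systems of constraints on $s$ Boolean variables can be solved in time $2^{O(s/\sqrt{\log s})}$.

This does not apply to twin-width directly. A witness is essentially an ordering of the vertices, and takes $\Theta(n\log n)$ bits. Even a verifier of size linear in the witness would only give time $2^{O(n\sqrt{\log n})}$. Moreover, the verifier has to deal with a possibly dense graph.

### 1.2 Our results

Throughout the paper we write
$$\mathcal E(n)=\frac{n(\log\log n)^2}{\sqrt{\log n}}.$$

**Theorem 1.** *There is a computable function $f$ such that, for every $d$, a deterministic algorithm does the following in time $2^{O(\mathcal E(n))}$ and polynomial space. Given an $n$-vertex graph $G$, it outputs an $f(d)$-sequence of $G$ or correctly reports that $\mathrm{tww}(G)>d$.*

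The hidden constants depend computably on $d$. Trying $d=0,1,2,\dots$ thus produces a sequence whose width is bounded by a function of the twin-width alone. The guarantee on the width is the one requested in [8]. The running time is not: we do not settle whether polynomial or fixed-parameter time is achievable.

Theorem 1 is fast enough to remove the witness from subexponential algorithms. Monadic NP consists of the properties $\exists X_1\cdots\exists X_r\,\varphi$, where the $X_i$ are vertex sets and $\varphi$ is first-order.

**Theorem 2.** *Fix $d$ and a first-order formula $\varphi(X_1,\dots,X_r)$ with free set variables. Given an $n$-vertex graph $G$ of twin-width at most $d$ and integers $n_1,\dots,n_r$, one can count the tuples $(X_1,\dots,X_r)$ with $|X_i|=n_i$ that satisfy $\varphi$ in time $2^{O(\mathcal E(n))}$ and polynomial space. No contraction sequence is needed.*

Both running times rest on the algorithm for constraint networks stated as Theorem 6, which we use as a black box.

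**Roadmap for the proof of Theorem 1.** A graph of bounded twin-width has a partition into parts of polylogarithmic size whose quotient is again simple. We call such a quotient a *template*. It has few vertices, called *labels*, so we can guess it. The difficulty is to decide which label each vertex of $G$ receives. We proceed in three steps.

1. *We remove the density.* After guessing $O(n/\log n)$ bits, compatibility with the template is expressed by a list of allowed labels for each vertex, and by a graph $F$ with $O(n\log\log n)$ edges. Adjacent vertices of $F$ must receive nearby labels.

2. *We avoid writing labels down.* We guess the labels of a few vertices, and describe the other labels by short walks from these. Region growing shows that all edges of $F$ can then be checked with $O(n(\log\log n)^2)$ bits. We must also check that no label is used too often, although labels are only known implicitly. We do so by repeatedly halving walks and regrouping the halves according to their first label.

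3. *We order each part.* The parts found may be unrelated to those of an optimal solution. Still, any good ordering of $G$ can be restricted to them, and a second constraint network finds suitable orders.

Several ingredients have precedents. Balanced partitions of graphs of bounded twin-width appear in [4, 6]. Hierarchies of near-twins are used in sparse representations of dense graphs, as in [5]. Region growing goes back to [1, 15], and the nets of Lemma 13 are the density nets of [9]. We prove the versions that we need.

### 1.3 Organization of the paper

Section 2 collects the results we rely on. Section 3 introduces templates. Sections 4 and 5 carry out the first two steps. Section 6 carries out the third and proves Theorem 1. Section 7 proves Theorem 2, and Section 8 lists open questions.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. Logarithms are in base 2. The input graph $G$ has vertex set $V$, of size $n$, and adjacency matrix $A$. The neighborhood of $u$ is $N(u)$. The *fibers* of a map $h\colon V\to[m]$ are the sets $h^{-1}(y)$, and its *load* is the largest size of a fiber.

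Asymptotic notation hides constants that depend on $d$. We assume that $n$ is large in terms of $d$, since smaller graphs can be handled by brute force. To *guess* an object means to try all its possible values in turn.

### 2.1 Twin-width and matrices

Two disjoint vertex sets are *homogeneous* if all or none of the edges between them are present. The *red graph* of a partition of $V$ joins the pairs of parts that are not homogeneous. A *$d$-sequence* goes from the partition into singletons to $\{V\}$, merging two parts at each step, so that every red graph has maximum degree at most $d$. The *twin-width* $\mathrm{tww}(G)$ is the least such $d$.

All matrices have entries in $\{0,1\}$ and ordered rows and columns. A matrix is *mixed* if it has two different rows and two different columns. A *corner* is a mixed submatrix formed by two consecutive rows and two consecutive columns. A matrix is mixed if and only if it contains a corner [8].

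A *$k$-division* splits the rows into $k$ intervals and the columns into $k$ intervals, called *blocks*. A row interval and a column interval define a *zone*. A $k$-division is a *$k$-grid minor* if every zone contains a 1, and a *$k$-mixed minor* if every zone is mixed. A matrix without one is *$k$-grid free*, respectively *$k$-mixed free*. Both properties pass to submatrices. An order on $V$ is $k$-mixed free if $A$, written in this order, is $k$-mixed free.

**Theorem 3** (grid theorem [8]). *A graph of twin-width at most $d$ has a $(2d+6)$-mixed free order. Conversely, from a $k$-mixed free order one can compute a $2^{2^{O(k)}}$-sequence in polynomial time.*

For the first statement, a $d$-sequence makes the adjacency matrix $(d+2)$-twin-ordered in the sense of [8], and $t$-twin-ordered matrices are $(2t+2)$-mixed free.

**Theorem 4** (Marcus and Tardos [16]). *For every $k$ there is a computable integer $c_k$ such that every $p\times q$ matrix with at least $c_k\max(p,q)$ entries equal to 1 has a $k$-grid minor.*

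We use this theorem in the following form.

**Corollary 5.** *Take $p$ disjoint row intervals and $q$ disjoint column intervals of a matrix. If the matrix is $k$-grid free, fewer than $c_k\max(p,q)$ of the zones contain a 1. If it is $k$-mixed free, fewer than $c_k\max(p,q)$ of the zones are mixed.*

*Proof.* Apply Theorem 4 to the $p\times q$ matrix recording which zones have the property. A $k$-grid minor in it extends to a $k$-grid minor, respectively a $k$-mixed minor, of the original matrix. ∎

### 2.2 Constraint networks

A *network* is a system of constraints on Boolean variables in which each variable occurs in at most two constraints. The *arity* of a constraint is its number of variables. The next result is a quantitative form of the refutation of ETH [10, 18]. It follows from [19, Theorem 27], and is stated in [20, Section 8.1] for values in a ring $\mathbb Z/2^K\mathbb Z$; we take $K=s+1$.

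**Theorem 6.** *Consider a network with at most $s$ variables and at most $p$ constraints, where $s\le p$, and with arity at most $a$. Suppose it has a description of length at most $p$ from which each constraint can be evaluated in time $2^\beta p^{O(1)}$ and space $p^{O(1)}$. Then its satisfying assignments can be counted in time*
$$2^{\,\beta+O\left(s/\sqrt{\log(2+s/a)}\right)}\,p^{O(1)}$$
*and space $p^{O(1)}$.*

A satisfying assignment can then be found by fixing the variables one at a time. We also allow variables with larger domains. A variable with $z$ possible values is encoded by $\lceil\log z\rceil$ bits, and the constraints reject unused codes. Arity is always measured in bits.

## 3 Templates

A *template* on the label set $[m]$ is a pair $(M,R)$ of symmetric $m\times m$ matrices, where $R$ has only ones on its diagonal. We view $R$ as a graph with a loop at each label, and write $\mathrm{dist}$ for its distance. The matrix $R^j$ has a 1 at the pairs at distance at most $j$.

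The template has *width at most $w$* if:

- $M$ is $w$-mixed free,
- $R$ is $w$-grid free, and
- each row of $R$ has at most $w$ ones.

For fixed $w$, this can be tested in polynomial time. A map $h\colon V\to[m]$ *follows* $(M,R)$ if
$$A(u,v)=M(h(u),h(v))\qquad\text{whenever } R(h(u),h(v))=0 .$$

### 3.1 Templates exist at every scale

**Lemma 7.** *For every $k$ there is a $w$ with the following property. Let $\sigma$ be a $k$-mixed free order on $V$, and let $1\le t\le n$. Then there are a template $(M,R)$ of width at most $w$ and a surjective map $h\colon V\to[m]$ following it, such that:*

1. *$\sigma$ splits into at most $6n/t$ intervals of size at most $t$, each a union of at most $w$ fibers of $h$;*
2. *there are representatives $a_y\in h^{-1}(y)$ with $M(y,z)=A(a_y,a_z)$ for all $y,z$.*

*Proof.* Identify $V$ with $[n]$ along $\sigma$. Call $i\in[n-1]$ the *gap* between $i$ and $i+1$. Let $C$ be the matrix indexed by gaps, with $C(i,j)=1$ when rows $i,i+1$ and columns $j,j+1$ of $A$ form a corner. The matrix $C$ is $2k$-grid free. Indeed, merging the blocks of a $2k$-grid minor of $C$ in consecutive pairs would give a $k$-mixed minor of $A$. Put $\Delta=8c_{2k}$.

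**The intervals.** A splitting of $[n]$ into $p$ intervals divides the gaps into fewer than $2p$ *cells*. The gaps inside an interval form one cell, if there are any, and each gap between two intervals is a cell by itself. A cell $Z$ is *active* for an interval $I$ if $C(i,j)=1$ for some gap $i$ inside $I$ and some $j\in Z$.

Start from singletons. Merge two consecutive intervals whenever their union has size at most $t$ and at most $\Delta$ active cells. A merge only coarsens the cells, so every interval keeps at most $\Delta$ active cells.

Suppose the process stops with $p$ intervals, and group them into $\lfloor p/2\rfloor$ disjoint consecutive pairs. Fewer than $n/t$ pairs have size greater than $t$. By Corollary 5, the pairs have fewer than $2pc_{2k}$ active cells in total, so fewer than $p/4$ pairs have more than $\Delta$. Every pair is of one of these two kinds. Hence $(p-1)/2\le n/t+p/4$, and $p\le 6n/t$.

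**The fibers.** Say that intervals $I,J$ are *linked* if $I=J$ or the zone $I\times J$ contains a corner. This relation is symmetric, and each interval is linked to at most $\Delta+1$ intervals.

Fix $I$. The columns outside the intervals linked to $I$ split into at most $\Delta+2$ runs of consecutive columns, none containing a gap from a cell active for $I$. On each run the rows of $I$ contain no corner. They are therefore all equal or all constant there, and take at most two values. Thus the rows of $I$ take at most $q=2^{\Delta+2}$ values outside the linked intervals. Split $I$ accordingly into fibers.

Choose a representative in each fiber, and number the fibers in the order of their representatives. This defines $h$ and $M$. Let $R(y,z)=1$ if the intervals containing the two fibers are linked. If they are not linked, then for $u\in h^{-1}(y)$ and $v\in h^{-1}(z)$ we have $A(u,v)=A(a_y,v)=A(a_y,a_z)$. So $h$ follows $(M,R)$.

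**The width.** The matrix $M$ is a submatrix of $A$, hence $k$-mixed free. Each row of $R$ has at most $(\Delta+1)q$ ones.

Suppose that $R$ has a $qp'$-grid minor, and keep every $q$-th row block and column block. The labels of an interval are consecutive and number at most $q$. Hence no interval meets two kept row blocks, or two kept column blocks. We obtain $p'$ disjoint row intervals and $p'$ disjoint column intervals of $A$, all of whose zones are mixed or meet the diagonal. At most $2p'$ zones meet the diagonal, so Corollary 5 gives $p'<c_k+2$. ∎

### 3.2 Enlarging a template

**Lemma 8.** *If $(M,R)$ has width at most $w$, then $(M,R^5)$ has width bounded by a computable function of $w$.*

*Proof.* Since $R^5\le R^8$ entrywise, it suffices to treat $R^2$ and iterate. Each row of $R^2$ has at most $w^2$ ones.

Suppose $R^2$ has a $p$-grid minor with $p\ge w^2$. For each of the $p^2$ zones, choose a label that is $R$-adjacent both to its row block and to its column block. A label is chosen at most $w^2$ times. We can thus cover the chosen labels by at most $p$ disjoint intervals $Z_i$, each receiving at most $2p$ choices.

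Let $x_i$ and $x_i'$ be the numbers of row blocks and column blocks that are $R$-adjacent to $Z_i$. The number of choices in $Z_i$ is at most
$$\min(2p,\,x_ix_i')\le\sqrt{2p}\,(x_i+x_i')/2 .$$
By Corollary 5, both $\sum x_i$ and $\sum x_i'$ are less than $c_wp$. Hence $p^2<\sqrt{2p}\,c_wp$, that is, $p<2c_w^2$. ∎

### 3.3 From templates to mixed-free orders

**Lemma 9.** *Let $h$ follow a template $(M,R)$ of width at most $w$, and let $V_y=h^{-1}(y)$. Suppose the fibers are ordered so that $A[V_y,V_z]$ is $k$-mixed free whenever $R(y,z)=1$. Then the concatenation $V_1,\dots,V_m$ is $p$-mixed free, for $p=(k+2)(w+2c_w)$.*

*Proof.* Suppose there is a $p$-mixed minor.

Assume first that some fiber $V_y$ contains $k$ row blocks. Any one of them has two different rows in each column block. Two rows of $V_y$ can only differ in a fiber $V_z$ with $R(y,z)=1$. Thus one of these at most $w$ fibers meets $k+2$ column blocks, and contains $k$ of them. This gives a $k$-mixed minor of $A[V_y,V_z]$, a contradiction. Symmetrically, no fiber contains $k$ column blocks.

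Now keep every $(k+1)$-th row block and column block. No fiber meets two kept blocks on the same side. The kept blocks thus define $p'\ge 2c_w$ disjoint intervals of labels on each side.

Consider a zone defined by these label intervals. If $R$ has no 1 there, the corresponding zone of $A$ is obtained from a submatrix of that zone of $M$ by repeating rows and columns. So $M$ is mixed there. Corollary 5 now gives $p'^2<2c_wp'$, a contradiction. ∎

## 4 From a dense graph to a sparse labeling problem

From now on, $S$ is the least power of two that is at least $\log^2 n$, and
$$J=\log S,\qquad t=S^2 .$$

A *labeling instance* $(F,H,L)$ consists of a graph $F$ on $V$, a graph $H$ on $[m]$ with $m\le n$ and a loop at each label, and lists $L(v)\subseteq[m]$. A *solution* is a map $h$ with $h(v)\in L(v)$ for all $v$ that sends edges of $F$ to edges of $H$. The instance is *$D$-sparse* if $F$ has at most $Dn\log\log n$ edges and each label has at most $D$ neighbors in $H$, counting itself.

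**Lemma 10.** *For every $d$ there are $w,D$ and an algorithm running in time $2^{O(n/\log n)}$ and polynomial space that does the following. Given $G$, it lists pairs consisting of a template $(M,R)$ of width at most $w$ and a $D$-sparse instance $(F,R^2,L)$. If $\mathrm{tww}(G)\le d$, then for at least one pair:*

- *(a) the instance has a solution of load at most $t$;*
- *(b) every solution follows $(M,R^5)$.*

The rest of this section proves the lemma. Assume $\mathrm{tww}(G)\le d$, and fix a $(2d+6)$-mixed free order $\sigma$. Let $(M,R)$, $h^*$ and the representatives $a_y$ be given by Lemma 7 at scale $t$. Then $m\le 6wn/t$.

We describe the branch of the algorithm in which all guesses are correct. Any branch that violates one of the size or width bounds below is discarded.

### 4.1 Profiles and exceptions

The *profile* of a vertex $u$ is the vector $\mu_u$ given by $\mu_u(z)=A(u,a_z)$. Since $h^*$ follows the template,
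$$\mu_u(z)=M(h^*(u),z)\qquad\text{whenever }R(h^*(u),z)=0. \tag{1}$$
In particular, each fiber contains at most $2^w$ profiles. The set of *exceptions* of $u$ is
$$X(u)=\{v\in V: A(u,v)\ne\mu_u(h^*(v))\}.$$
By (1) and this definition,
$$v\in X(u)\ \Longrightarrow\ \mathrm{dist}(h^*(u),h^*(v))\le1, \tag{2}$$
$$\mu_u=\mu_{u'}\ \Longrightarrow\ X(u)\,\triangle\,X(u')=N(u)\,\triangle\,N(u'). \tag{3}$$

Call a vertex set *$\delta$-separated* if any two distinct vertices $u,u'$ in it with the same profile satisfy $|N(u)\triangle N(u')|>w\delta$.

**Lemma 11.** *For $1\le\delta\le t$, every $\delta$-separated set has $O(n/\delta)$ vertices.*

*Proof.* Apply Lemma 7 to $\sigma$ again, at scale $\delta$. Two vertices in the same new fiber have neighborhoods differing in at most $w\delta$ vertices. So a $\delta$-separated set contains at most one vertex for each pair formed by a new fiber and a profile.

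The two splittings of $\sigma$ have a common refinement with at most $12n/\delta$ intervals. Each of them meets at most $w$ new fibers and at most $w$ fibers of $h^*$. Hence at most $12w^22^wn/\delta$ such pairs occur. ∎

### 4.2 The guesses

**First guess.** Guess the representatives and the graph $R$. This determines $M$ and all the profiles.

Compute a maximal $S$-separated set $B$. For each $u$, choose $\beta(u)\in B$ with the same profile and with $|N(u)\triangle N(\beta(u))|\le wS$.

**Second guess.** For each $b\in B$, guess $h^*(b)$ and whether $|X(b)|>wS$.

Call $u$ *heavy* if $|X(\beta(u))|>wS$, and *light* otherwise. Put $y_u=h^*(\beta(u))$. If $u$ is heavy, (3) shows that $X(u)$ and $X(\beta(u))$ intersect. By (2),
$$\mathrm{dist}(h^*(u),y_u)\le2\qquad\text{for heavy }u. \tag{4}$$
If $u$ is light, (3) gives $|X(u)|\le2wS$.

**Third guess.** For each profile that has a light vertex, pick one such vertex and guess its set of exceptions. By (3), the algorithm then knows $X(u)$ for every light vertex $u$.

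The three guesses take $O(m\log n)$, $O((n/S)\log n)$ and $O(mS\log n)$ bits. The total is $O(n/\log n)$.

### 4.3 The lists and the sparse graph

Let $L(v)$ consist of the labels $y$ satisfying the following four conditions.

- **(L1)** $\mu_v(z)=M(y,z)$ for every $z$ with $R(y,z)=0$.
- **(L2)** If $v$ is heavy, then $\mathrm{dist}(y,y_v)\le2$.
- **(L3)** For every heavy $u$ with $\mathrm{dist}(y,y_u)\ge4$, we have $A(u,v)=\mu_u(y)$.
- **(L4)** For every light $u$, we have $A(u,v)\ne\mu_u(y)$ if and only if $v\in X(u)$.

The label $h^*(v)$ belongs to $L(v)$. Indeed, (L1) is (1), (L2) is (4), (L3) follows from (2) and (4), and (L4) is the definition of $X(u)$.

It remains to keep each light vertex close to its exceptions. There may be about $nS$ such pairs, which is too many, so we connect them by paths of length at most two.

Let $U_0$ be the set of light vertices. For $j\in[J]$, let $U_j$ be a maximal $2^j$-separated subset of $U_{j-1}$. Each $u\in U_{j-1}$ has a parent $\pi_j(u)\in U_j$ with the same profile and with $|X(u)\triangle X(\pi_j(u))|\le w2^j$. For light $u$, put $p_0(u)=u$ and $p_j(u)=\pi_j(p_{j-1}(u))$.

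The graph $F$ has the following edges, with loops omitted:

- $u\,p_j(u)$, for light $u$ and $j\in[J]$, if $X(u)\cap X(p_j(u))\neq\emptyset$;
- $uv$, for $0\le j<J$, $u\in U_j$ and $v\in X(u)\setminus X(\pi_{j+1}(u))$;
- $uv$, for $u\in U_J$ and $v\in X(u)$.

By Lemma 11, $|U_j|=O(n/2^j)$. Each value of $j$ therefore contributes $O(n)$ edges, and $F$ has $O(n\log\log n)$ edges. By (2), $h^*$ sends every edge of $F$ to a pair at distance at most 2. This proves (a).

To prove (b), let $h$ be any solution. We first claim that
$$\mathrm{dist}(h(u),h(v))\le4\qquad\text{for light }u\text{ and }v\in X(u). \tag{5}$$
Take the largest $j$ with $v\in X(p_j(u))$. Then $p_j(u)$ is equal or adjacent in $F$ to each of $u$ and $v$, which gives (5).

Now let $u,v$ satisfy $\mathrm{dist}(h(u),h(v))\ge6$.

- If $u$ is heavy, (L2) gives $\mathrm{dist}(h(v),y_u)\ge4$. Then $A(u,v)=\mu_u(h(v))$ by (L3).
- If $u$ is light, (5) gives $v\notin X(u)$. Then $A(u,v)=\mu_u(h(v))$ by (L4).

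In both cases, (L1) applied to $u$ gives $\mu_u(h(v))=M(h(u),h(v))$. So $h$ follows $(M,R^5)$, and Lemma 10 is proved. ∎

## 5 Solving the labeling problem

**Lemma 12.** *For every $D$, there is an algorithm on $D$-sparse instances that runs in time $2^{O(\mathcal E(n))}$ and polynomial space. Whenever the instance has a solution of load at most $t$, it finds a solution of load at most $S^4$.*

Let $h^*$ be a solution of load at most $t$. Whenever we guess the value of $h^*$ at a vertex, we shrink the list of that vertex to the guessed label. The algorithm checks any labeling before returning it.

### 5.1 Large degrees and small components

The graph $F$ has $O(n\log\log n/S)$ vertices of degree greater than $S$. Guess their labels, restrict the lists of their neighbors accordingly, and delete them. These vertices contribute at most $t$ to the load. The maximum degree is now at most $S$.

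Call a component *small* if it has fewer than $S$ vertices. Its solutions can be enumerated in time $2^{O(S\log n)}$. We label the small components in phases. In a phase, we go through the unlabeled ones. We give each of them any solution that keeps the load *created in this phase* at most $2tS$, if such a solution exists.

Suppose a phase labels $x$ components. Call a label *full* if it received more than $tS$ vertices in that phase. There are at most $x/t$ full labels. If a component was left unlabeled, its restriction of $h^*$ was not admissible, and therefore uses a full label. Each label is used by $h^*$ in at most $t$ components, so at most $x$ components remain.

After $\log n+1$ phases, all small components are labeled, with total load at most $2tS(\log n+1)$. We may now assume that every component of $F$ has at least $S$ vertices.

### 5.2 Cutting the large components

**Lemma 13.** *In polynomial time one can find a set $B_0$ of at most $n/S$ vertices, and a partition of $V(F)$ into clusters of fewer than $S$ vertices, such that*
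$$\sum_{uv}\bigl(1+r(u)+r(v)\bigr)=O\bigl(|E(F)|\log S\bigr).$$
*Here the sum is over the edges between different clusters, and $r(u)$ is the distance in $F$ from $u$ to $B_0$.*

*Proof.* Let $\rho(z)\ge1$ be the least radius of a ball of $F$ around $z$ that has at least $S$ vertices. Process the vertices by increasing $\rho$. Add $z$ to $B_0$ if its ball of radius $\rho(z)$ is disjoint from the balls of the vertices already added. Then $|B_0|\le n/S$, and $r(z)\le2\rho(z)$ for all $z$.

We remove clusters one at a time. Pick a remaining vertex $z$, and put $\rho=\rho(z)$. Let $e_j$ be the number of edges of the remaining graph that have an endpoint within distance $j$ of $z$ in that graph.

If $\rho=1$ or $e_0=0$, take $\{z\}$ as a cluster and put $j=0$. Otherwise $1\le e_0\le\dots\le e_{\rho-1}\le S^2$, so some $j\in[\rho-1]$ satisfies
$$\ln(e_j/e_{j-1})\le\frac{2\ln S}{\rho-1}.$$
Take as a cluster the ball of radius $j$ around $z$ in the remaining graph. It has fewer than $S$ vertices. The number of edges leaving it is at most
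$$e_j-e_{j-1}\le e_j\ln(e_j/e_{j-1})\le\frac{4e_j\ln S}{\rho}.$$

In either case, both endpoints of an edge leaving the cluster are within distance $3\rho$ of $B_0$. These edges therefore contribute $O(e_j\log S)$ to the sum. Removing the cluster deletes $e_j$ edges, and each edge is deleted once. ∎

Guess $h^*$ on $B_0$. Group the clusters into $O(n^{1/3})$ *bags* of at most $n^{2/3}+S$ vertices each. We now build a network whose satisfying assignments give solutions of small load.

### 5.3 Checking the edges

For each edge $uv$ between two bags, create an *edge variable* holding the pair $(h(u),h(v))$. The label $h(u)$ must lie within $H$-distance $r(u)$ of the guessed label of a fixed nearest vertex of $B_0$. The label $h(v)$ must be adjacent to $h(u)$.

The domain of this variable has at most $\min(D^{r(u)+1},Dm)$ values. By Lemma 13, the edge variables take $O(n(\log\log n)^2)$ bits in total.

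To prepare the load check, traverse a spanning tree of each component by a depth-first walk. Repeat the last vertex until the number of entries is a multiple of $S$, and cut the result into *segments* of $S$ entries. There are at most $3n$ entries in all, and each vertex occurs between $1$ and $3S$ times. Guess $h^*$ on the first vertex of each segment.

For each two consecutive entries $u,v$ of a segment, create a *step variable*. It holds the rank of $h(v)$ among the neighbors of $h(u)$ in $H$. The step variables take $O(n)$ bits in total.

Each bag is a constraint. It involves the edge variables of the edges leaving the bag, and the step variables whose first entry $u$ lies in the bag. It requires the existence of a labeling of the bag that respects the lists and the internal edges, and agrees with all these variables. If the second entry $v$ of a step lies outside the bag, its label is read from the edge variable of $uv$.

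If all bag constraints hold, their labelings combine into a solution $h$. The image under $h$ of each segment is then determined by its guessed first label and its step variables.

### 5.4 Checking the load

A *walk of order $\ell$* is a sequence of $2^\ell$ labels in which consecutive labels are adjacent in $H$. Let $W_\ell$ be the set of these walks, so that $|W_\ell|\le mD^{2^\ell}$.

The images of the segments form a multiset $\mathcal W_J$ of walks of order $J$. Obtain $\mathcal W_{\ell-1}$ from $\mathcal W_\ell$ by cutting each walk into two halves. Then $|\mathcal W_\ell|\le3n/2^\ell$, and $\mathcal W_0$ lists the labels of all the entries of all the segments.

We will check that no label occurs more than $3St$ times in $\mathcal W_0$. This holds for $h^*$, and it implies that the load is at most $3St$.

Split $[m]$ into $K=\lceil n^{1/3}\rceil$ groups of at most $\lceil m/K\rceil$ labels. For each group $g$ and each $0\le\ell\le J$, create a constraint called *station* $(g,\ell)$. It is meant to hold the walks of $\mathcal W_\ell$ that start in $g$.

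For $\ell\in[J]$, $i\in\{1,2\}$ and groups $g,g'$, create a *message variable* shared by stations $(g,\ell)$ and $(g',\ell-1)$. Its values are the multisets of walks of order $\ell$ that start in $g$ and whose $i$-th half starts in $g'$. We guess the cardinality of each message, and restrict its domain to multisets of that cardinality.

The stations work as follows.

- Station $(g,J)$ reads the step variables of the segments whose first label is in $g$. It holds the walks they describe, and rejects invalid ranks.
- For $\ell<J$, station $(g,\ell)$ holds the designated halves of the walks in its incoming messages.
- For $\ell\ge1$, station $(g,\ell)$ requires that, for each $i$, its outgoing messages partition the multiset it holds.
- Station $(g,0)$ requires that no label occurs more than $3St$ times.

By downward induction on $\ell$, in a satisfying assignment each station holds exactly the intended multiset. So the network enforces the load bound. Conversely, $h^*$ yields a satisfying assignment when the guesses are correct. Every variable occurs in exactly two constraints.

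### 5.5 The size of the network

Discard a branch if, for some $\ell$ and $i$, the message cardinalities sum to more than $3n/2^\ell$. Also discard it if a station would hold, or send for one value of $i$, more than $3St\lceil m/K\rceil$ walks. The correct branch survives.

**Number of bits.** Fix $\ell$ and $i$, and put $N=\lfloor3n/2^\ell\rfloor$. The corresponding $K^2$ messages are multisets over pairwise disjoint subsets of $W_\ell$, so their union determines all of them. The product of their domain sizes is thus at most
$$\binom{|W_\ell|+N}{N}\le\Bigl(e\bigl(1+2^\ell D^{2^\ell}\bigr)\Bigr)^{N}=2^{O(n)} .$$
Rounding the individual encodings adds at most $K^2$ bits. Over all $\ell$ and $i$, the messages take $O(nJ)$ bits. The whole network therefore has $O(n(\log\log n)^2)$ Boolean variables.

**Arity and evaluation.** A bag involves $O(n^{2/3}S)$ variables of $O(\log n)$ bits each. A station handles $n^{2/3}\log^{O(1)}n$ walks of $O(S)$ bits each, in $O(K)$ messages. All arities are thus at most $n^{0.7}$.

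A bag constraint is evaluated by trying all labelings of the bag. A message is decoded by enumerating its domain in lexicographic order. Both take time $2^{O(n^{0.7})}$ and polynomial space.

By Theorem 6, a satisfying assignment, if one exists, is found in time $2^{O(\mathcal E(n))}$. The labelings of the bags are then recovered by brute force. All guesses in this section take $O(n\log\log n/\log n)$ bits together, so trying them all stays within the same time bound.

The resulting solution has load at most
$$t+2tS(\log n+1)+3St\le S^4 .$$
This proves Lemma 12. ∎

## 6 Finding the contraction sequence

*Proof of Theorem 1.* Put $k=2d+6$. Run Lemma 12 on each instance listed by Lemma 10. Stop as soon as a map $h$ of load at most $S^4$ is found that follows the corresponding template $(M,R^5)$. If none is found, then $\mathrm{tww}(G)>d$.

By Lemma 8, this template has width at most some $w'$ depending only on $d$. Let $V_y=h^{-1}(y)$. We look for orders on the fibers such that $A[V_y,V_z]$ is $k$-mixed free whenever $R^5(y,z)=1$. If $\mathrm{tww}(G)\le d$, such orders exist: restrict a $k$-mixed free order of $G$ to each fiber.

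To find them, we build a second network. For each pair $y\le z$ of labels with nonempty fibers and $R^5(y,z)=1$, create a variable holding an order on $V_y$ and an order on $V_z$. When $y=z$, it holds a single order. Create one constraint for each nonempty fiber $V_y$. It requires that all variables involving $y$ give the same order on $V_y$, and that each of their submatrices is $k$-mixed free.

Each variable occurs in at most two constraints. Each fiber appears in at most $w'$ variables, and an order on $V_y$ takes $O(|V_y|\log S)$ bits. The network thus has $O(n\log\log n)$ bits and polylogarithmic arity. Theorem 6 solves it in time $2^{O(\mathcal E(n))}$.

If the network is unsatisfiable, report that $\mathrm{tww}(G)>d$. Otherwise, Lemma 9 shows that concatenating the fibers gives a $p$-mixed free order, where $p$ depends only on $d$. Theorem 3 turns this order into a $2^{2^{O(p)}}$-sequence. ∎

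## 7 Monadic NP without a witness

We turn the dynamic programming of [8] into a circuit of linear size. We use its formulation in terms of local types, due to Gajarský, Pilipczuk, Przybyszewski, and Toruńczyk [12]. We include the argument because the circuit must not depend on the sets $X_i$.

**Lemma 14.** *Fix $D$ and a first-order formula $\varphi(X_1,\dots,X_r)$. From a $D$-sequence of $G$, one can compute in polynomial time a Boolean circuit of size $O(n)$ that takes the characteristic vectors of $X_1,\dots,X_r$ and evaluates $\varphi$.*

*Proof.* Regard the sets $X_i$ as colors, and let $q\ge1$ bound the quantifier rank of $\varphi$. Let $\mathcal P_n,\dots,\mathcal P_1$ be the partitions of the sequence. Write $\mathrm{dist}_i$ for the distance, in the red graph of $\mathcal P_i$, between the parts containing two vertices. The distance between two tuples is the minimum over their entries.

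For a nonempty tuple $\bar a$ with $|\bar a|+p\le q$, define $\tau_i^p(\bar a)$ as follows. The type $\tau_i^0(\bar a)$ records the equalities, adjacencies, colors, and $\mathcal P_i$-parts of the entries. For $p\ge1$, the type $\tau_i^p(\bar a)$ consists of $\tau^0_i(\bar a)$ and the set
$$\{\tau_i^{p-1}(\bar ab):\mathrm{dist}_i(b,\bar a)\le2^{p-1}\}.$$
For $P\in\mathcal P_i$, let $T_i(P)=\{\tau_i^{q-1}(v):v\in P\}$.

Below, "determined" means determined by a computable rule that may use $G$ and the partitions, but not the colors. A type determines the types of lower rank of the same tuple. We prove two claims by induction on $p$.

*(i) If $\mathrm{dist}_i(\bar a,\bar b)>2^p$, then $\tau_i^p(\bar a\bar b)$ is determined by $\tau_i^p(\bar a)$ and $\tau_i^p(\bar b)$.*

For $p=0$, the parts met by $\bar a$ are distinct from, and homogeneous to, those met by $\bar b$. For $p\ge1$, a vertex within distance $2^{p-1}$ of one tuple is at distance greater than $2^{p-1}$ from the other, so the induction hypothesis applies.

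*(ii) The type $\tau_{i-1}^p(\bar a)$ is determined by $\tau_i^p(\bar a)$ and by the sets $T_i(P)$ for the parts $P$ at $\mathrm{dist}_{i-1}$-distance less than $2^p$ from $\bar a$.*

This is clear for $p=0$. For $p\ge1$, consider the vertices $b$ with $\mathrm{dist}_{i-1}(b,\bar a)\le2^{p-1}$. For those with $\mathrm{dist}_i(b,\bar a)\le2^{p-1}$, the types $\tau_i^{p-1}(\bar ab)$ are listed in $\tau_i^p(\bar a)$. For the others, they are obtained by (i) from $\tau_i^{p-1}(\bar a)$ and the sets $T_i(P)$. Now apply the induction hypothesis to $\bar ab$.

Since red degrees are bounded, each $T_i(P)$ has boundedly many possible values. A merge leaves these sets unchanged for parts at distance at least $2^q$ from the new part. By (ii), each of the boundedly many other sets is a function of boundedly many previous ones. Each merge therefore costs $O(1)$ gates.

Finally, $T_n(\{v\})$ depends only on the colors of $v$. The set $T_1(V)$ consists of the ordinary rank-$(q-1)$ types of the vertices, so it determines the truth of $\varphi$. ∎

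*Proof of Theorem 2.* Compute an $f(d)$-sequence by Theorem 1, and build the circuit of Lemma 14. Add balanced trees of binary adders that check $|X_i|=n_i$. These have $O(n)$ gates in total.

Replace fan-out by trees of copy gates. Take one variable per wire and one constraint per gate, and require the output to be true. This is a network with $O(n)$ variables and bounded arity. Its satisfying assignments correspond bijectively to the tuples being counted. Theorem 6 counts them in time $2^{O(n/\sqrt{\log n})}$. ∎

## 8 Conclusion

We have shown that contraction sequences of bounded width can be found in subexponential time on all graphs of bounded twin-width. Several questions remain.

**Running time.** Apart from the calls to Theorem 6, the algorithm takes time $2^{O(n\log\log n/\log n)}$. Better algorithms for constraint networks would therefore improve Theorem 1 down to that bound. Reaching $2^{n^{1-\varepsilon}}$ would also require a different reduction, since we guess the labels of $n/\log^{O(1)}n$ vertices.

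**Exact recognition.** Our function $f$ is a tower of exponentials of constant height. The losses come from the grid theorem, from building and enlarging the template, and from ordering the fibers independently. Can $\mathrm{tww}(G)\le d$ be decided exactly in time $2^{o(n)}$ for every fixed $d$?

**Set quantifier alternation.** Theorem 2 allows one block of set quantifiers. For formulas with alternating set quantifiers over vertices, Lemma 14 yields quantified Boolean circuits of linear size, to which Theorem 6 does not apply. Is full monadic second-order model checking subexponential on graphs of bounded twin-width?
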